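\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dk}{\frac{d^3k}{(2\pi)^3}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Bounds on Upheavals in Island Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In island cosmology, a quantum fluctuation that violates the null energy condition turns a patch of de Sitter space into a hot universe. We bound such fluctuations with their backreaction included. For minimally coupled free scalars of any mass, and for the photon, we prove a state-independent lower bound on the smeared null energy in any expanding, spatially flat Friedmann region. The bound is explicit in the Hubble rate and restricts neither the curvature nor the smearing time. It shows that a sudden upheaval of these fields has probability zero unless it is over in about a Planck time or less. It also yields a proof of the conjectured smeared null energy condition for expanding flat cosmologies that vary slowly on the Planck scale.
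\end{abstract}

\section{Introduction}

A universe with a positive cosmological constant ends up nearly empty, but its quantum fields go on fluctuating. Dutta and Vachaspati \cite{DV09,DV05} proposed that our universe began as one of these fluctuations. In their model an ``upheaval'' violates the null energy condition (NEC) and raises the Hubble rate of a patch from the value $H_\Lambda$ of the de Sitter ``sea'' to a much larger value $H_f$. The patch then evolves as a radiation dominated Friedmann-Robertson-Walker (FRW) ``island''.

Their argument that upheavals occur starts from the nonzero variance of the smeared null energy. They then expect, by continuity, that large violations also have nonzero probability. How large a violation can be, on the geometry that it is supposed to produce, was left open. We answer this question for free fields, and the answer goes against the model.

The argument has four stages.

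\begin{enumerate}
\item \textbf{The quantum inequality:} In any expanding flat FRW region, the smeared null energy has the lower bound (\ref{qei}). The bound holds in every Hadamard state, is uniform in the mass, and is not an expansion in the curvature.

\item \textbf{The upheaval:} Einstein's equation then limits the Hubble rate averaged over e-folds to nearly its value in the sea, Eq.~(\ref{main}), provided the geometry varies slowly on the Planck scale. A sudden upheaval followed by radiation has $H_f<10H_\Lambda$, while nucleosynthesis needs $H_f>10^{17}H_\Lambda$.

\item \textbf{The likelihood:} The null energy needed for a larger upheaval lies below the spectrum of the smeared operator, so it has probability zero.

\item \textbf{The smeared null energy condition:} For slowly varying solutions the same inequality implies the condition conjectured by Freivogel and Krommydas \cite{FK}, Eq.~(\ref{snec}).
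\end{enumerate}

Quantum inequalities go back to Ford \cite{Ford}. We start from Fewster's worldline inequality \cite{F00}, in the null form of Fewster and Roman \cite{FR}, which compares a state with a reference state. Fewster and Smith \cite{FS} removed the reference state, giving an implicit bound on small domains. Kontou and Olum \cite{KO} evaluated such bounds to first order in the curvature, and the singularity theorem of Ref.~\cite{FKon} uses smearing times below the curvature radius. These results do not reach across a sudden upheaval, whose curvature radius is much shorter than the time $H_f^{-1}$ over which one must smear.

The idea that quantum inequalities obstruct the creation of a rapidly expanding region appears in Garriga, Mukhanov, Olum and Vilenkin \cite{GMOV}, who used the flat space inequality and left room for rare fluctuations. Wall \cite{Wall} excluded viable baby universes by assuming the generalized second law. Flanagan and Wald \cite{FW} studied averaged null energy with backreaction in perturbation theory about flat space. The smeared null energy condition has been derived in induced gravity on a brane \cite{LL} and for free fields in Minkowski space with an ultraviolet cutoff \cite{FF}. In cosmology it has been used as a hypothesis \cite{FKK,MHQG}. Our main tool is a resolvent expansion of a kind familiar from adiabatic theory \cite{Nenciu}.

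\section{NEC violations in an expanding universe}
\label{secqei}

Consider a segment of a worldline in a globally hyperbolic spacetime. We assume that its causal diamond is an expanding FRW region in which the worldline is comoving:
\begin{equation}
ds^2=-dt^2+a(t)^2d{\bf x}^2,\qquad H=\dot a/a\ge0 ,
\end{equation}
with $a$ smooth. Nothing is assumed outside the diamond, and for now $a$ need not solve any equation.

Let $\phi$ be a minimally coupled free real scalar of mass $m\ge0$. Its state $\omega$ is any Hadamard state, that is, any state with the short-distance singularity of the vacuum. It need not be homogeneous or Gaussian. For a unit vector ${\bf e}$, take the null vector $N=\partial_t+a^{-1}{\bf e}\cdot\nabla$ and write $T_{NN}=N^\mu N^\nu T_{\mu\nu}$. We want to bound $\int\gamma^2\langle T_{NN}\rangle_\omega\,dt$, where $\gamma(t)$ is real, smooth and compactly supported inside the segment. The bound will involve
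\begin{align}
\Gamma_1&=|\dot\gamma|+H|\gamma| ,\nonumber\\
\Gamma_3&=|\dddot\gamma|+H|\ddot\gamma|+(|\dot H|+H^2)|\dot\gamma|
+(|\ddot H|+H|\dot H|+H^3)|\gamma| ,\nonumber\\
E_q&=\int\Gamma_q^2\,dt\qquad(q=1,3).
\end{align}
We write $X\lesssim Y$ for $X\le CY$, where $C$ denotes a numerical constant independent of the state, the mass, the scale factor, $\gamma$ and the scale $M$ introduced below. We give $d^jH/dt^j$ the \emph{order} $j+1$, and add orders in products.

Since only the diamond matters, we may embed it in a full FRW spacetime with $a$ constant at early times. The early-time vacuum $\omega_0$ is a Hadamard state \cite{FNW}. Let $u_k(t)$ be its mode functions, and define
\begin{equation}
p=k/a,\qquad \Omega=\sqrt{p^2+m^2},\qquad n_k=|\dot u_k|^2+\tfrac13p^2|u_k|^2 .
\end{equation}
The adiabatic (WKB) expansion of $n_k$ has only even terms, $n^{(0)}+n^{(2)}+\dots$. Each $n^{(j)}$ is $a^{-3}\Omega^{1-j}$ times a polynomial of order $j$, with coefficients that are polynomials in $p^2/\Omega^2$. Adiabatic subtraction \cite{PF,BD}, which agrees with covariant point splitting \cite{dRNS}, gives
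\begin{equation}
\langle T_{NN}\rangle_0=\int\dk\left[n_k-n^{(0)}-n^{(2)}-w(\Omega/M)\,n^{(4)}\right]+{\cal P}.
\label{ren}
\end{equation}
Here $M>0$ is an arbitrary renormalization scale, and $w$ is a fixed smooth function equal to $0$ below $1$ and to $1$ above $2$. The term ${\cal P}$ is a combination, with constant coefficients, of the five monomials of order four,
\begin{equation}
\dddot H,\quad H\ddot H,\quad \dot H^2,\quad H^2\dot H,\quad H^4 .
\label{mono}
\end{equation}
It contains the rest of the fourth order subtraction together with the curvature-squared term of the gravitational action. (For $m=0$ only this sum is finite.) Let $c$ be the largest modulus of its coefficients. This number measures the curvature-squared coupling at the scale $M$, and runs only logarithmically. The remaining ambiguities are absorbed in the measured $G$ and $\Lambda$.

\medskip
\emph{The first step} is to remove the state. Theorem III.1 of Ref.~\cite{FR} says that, for Hadamard states $\omega$ and $\omega_0$,
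\begin{multline}
\int\gamma^2\big(\langle T_{NN}\rangle_\omega-\langle T_{NN}\rangle_0\big)dt\\
\ge-\frac1\pi\int_0^\infty\! d\alpha\iint dt\,dt'\,e^{-i\alpha(t-t')}\gamma(t)\gamma(t')
\big\langle N\!\cdot\!\partial\phi(t)\,N\!\cdot\!\partial\phi(t')\big\rangle_0 .
\label{fr}
\end{multline}
Let $D=i\,d/dt$ on $L^2(\mathbb R)$, and let $\Pi$ project onto $D<0$. Insert the mode sum and average over the direction of ${\bf k}$. The right side becomes $-2\int d^3k\,(2\pi)^{-3}\sum_i\|\Pi\psi_i\|^2$, where
\begin{equation}
\psi_1=\gamma\dot u_k,\qquad\psi_2=\gamma p\,u_k/\sqrt3 .
\end{equation}
Now $\|\psi\|^2-2\|\Pi\psi\|^2=\langle\psi,\sgn D\,\psi\rangle$. With $J_k=\sum_i\langle\psi_i,\sgn D\,\psi_i\rangle$, Eqs.~(\ref{ren}) and (\ref{fr}) therefore give
\begin{equation}
\int\gamma^2\langle T_{NN}\rangle_\omega dt\ge
\int\dk\Big[J_k-\int\gamma^2\big(n^{(0)}+n^{(2)}+wn^{(4)}\big)dt\Big]+\int\gamma^2{\cal P}\,dt .
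\label{abs}
\end{equation}
Because the sign function is odd, $\langle\bar\psi,\sgn D\,\bar\psi\rangle=-\langle\psi,\sgn D\,\psi\rangle$ and $\langle\psi,\sgn D\,\bar\psi\rangle=0$. Hence $J_k$ is unchanged by a Bogoliubov transformation of $u_k$, and we may compute it with any normalized mode function.

\medskip
\emph{The second step} is to put the mode equation in first order form. For the moment, let $\gamma$ be supported in an interval over which $\ln a$ changes by at most $2$. Fix a time $t_*$ in it and set $\Omega_*=\Omega(t_*)$, so that $e^{-2}\le\Omega/\Omega_*\le e^2$ on the interval. Define $Z=(Z_1,Z_2)^T$ by
\begin{equation}
u_k=\frac{Z_1+Z_2}{\sqrt{2a^3\Omega}},\qquad
\dot u_k=-i\sqrt{\frac{\Omega}{2a^3}}\,(Z_1-Z_2).
\end{equation}
In terms of Pauli matrices, the Klein-Gordon equation and the normalization are
\begin{equation}
i\dot Z=(\Omega\sigma_3+ib\sigma_1)Z,\qquad
b=\frac H2\Big(3-\frac{p^2}{\Omega^2}\Big),\qquad |Z_1|^2-|Z_2|^2=1 .
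\label{Z}
\end{equation}
Choose the mode with $Z(t_*)=(1,0)^T$. Since $\int b\,dt\le3$, we have $|Z_1|+|Z_2|\le e^3$ throughout the interval.

For a two-component function $v(t)$ supported in the interval, write $\psi_v=v^TZ$. Up to a constant phase, $\psi_1$ and $\psi_2$ correspond to
\begin{equation}
v=\gamma\sqrt{\frac{\Omega}{2a^3}}\begin{pmatrix}1\\-1\end{pmatrix}
\qquad\text{and}\qquad
v=\frac{\gamma p}{\sqrt{6a^3\Omega}}\begin{pmatrix}1\\1\end{pmatrix}.
\label{v}
\end{equation}
Equation (\ref{Z}) gives $D\psi_v=\psi_{{\cal D}v}$, where
\begin{equation}
{\cal D}=\Omega\sigma_3+K,\qquad K=i\,d/dt+ib\sigma_1 .
\end{equation}
The same holds for $\tilde\psi_v=v^T\tilde Z$, built from the conjugate solution $\tilde Z=\sigma_1\bar Z$. The normalization in (\ref{Z}) implies
\begin{equation}
\langle\psi_v,\psi_{v'}\rangle-\langle\tilde\psi_v,\tilde\psi_{v'}\rangle
=\int v^\dagger\sigma_3v'\,dt\equiv[v,v'] ,
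\label{kr}
\end{equation}
in which the mode function no longer appears. Both $\Omega\sigma_3$ and $K$ are symmetric with respect to $[\cdot,\cdot]$. For the two functions (\ref{v}) we have $\tilde\psi_v=\mp\bar\psi_v$, and so
\begin{equation}
\langle\psi_v,\sgn D\,\psi_v\rangle=\tfrac12\big(\langle\psi_v,\sgn D\,\psi_v\rangle
-\langle\tilde\psi_v,\sgn D\,\tilde\psi_v\rangle\big).
\label{half}
\end{equation}

\medskip
\emph{The third step} is to expand $\sgn D$ with an exact remainder. For real $\mu\ne0$ let $R_\mu=(D-i\mu)^{-1}$, so that $\|R_\mu\|\le1/|\mu|$. The integral of $R_\mu$ over $\mu_1<|\mu|<\mu_2$ equals $2\arctan(\mu_2/D)-2\arctan(\mu_1/D)$. It has norm at most $\pi$, and tends strongly to $\pi\sgn D$ as $\mu_1\to0$ and $\mu_2\to\infty$. All $\mu$ integrals below are taken in this symmetric sense.

Let $S_\mu=(\Omega\sigma_3-i\mu)^{-1}$, and for $q=1$ or $3$ define
\begin{equation}
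v_\mu=\sum_{j<q}S_\mu(-KS_\mu)^jv,\qquad r_\mu=(-KS_\mu)^qv .
\end{equation}
Then $({\cal D}-i\mu)v_\mu=v-r_\mu$, so $R_\mu\psi_v=\psi_{v_\mu}+R_\mu\psi_{r_\mu}$. Using this twice, with $R_\mu^\dagger=R_{-\mu}$, we find
\begin{equation}
\langle\psi_v,R_\mu\psi_v\rangle=\langle\psi_v,\psi_{v_\mu}\rangle
+\langle\psi_{v_{-\mu}},\psi_{r_\mu}\rangle
+\langle\psi_{r_{-\mu}},R_\mu\psi_{r_\mu}\rangle .
\label{res}
\end{equation}
Subtract the same identity for $\tilde\psi$. By (\ref{kr}), the first two terms become $[v,v_\mu]+[v_{-\mu},r_\mu]=\sum_{j<2q}[v,S_\mu(-KS_\mu)^jv]$. Equation (\ref{half}) now reads
\begin{equation}
\langle\psi_v,\sgn D\,\psi_v\rangle=\sum_{j<2q}L_j+{\cal R},\qquad
L_j=\frac1{2\pi}\int d\mu\,[v,S_\mu(-KS_\mu)^jv] ,
\end{equation}
where $2\pi{\cal R}$ is the $\mu$ integral of the last term of (\ref{res}) minus its counterpart for $\tilde\psi$.

To bound ${\cal R}$, note that each $S_\mu$ in $r_\mu$ supplies a factor of at most $C/(\Omega_*+|\mu|)$, and each $K$ either differentiates or multiplies by $b$. Taking $j$ time derivatives of $S_\mu$, or of the factors that multiply $\gamma$ in (\ref{v}), costs at most a polynomial of order $j$. Therefore
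\begin{equation}
|r_\mu|+(\Omega_*+|\mu|)\,|\partial_\mu r_\mu|\lesssim
\frac{(\Omega/a^3)^{1/2}\,\Gamma_q}{(\Omega_*+|\mu|)^{q}} .
\end{equation}
Let $X=\int\Gamma_q^2\,a^{-3}\Omega^{1-2q}dt$, and recall that $Z$ is bounded. The range $|\mu|>\Omega_*$ contributes at most $CX$ to ${\cal R}$, by $\|R_\mu\|\le1/|\mu|$. In the range $|\mu|<\Omega_*$, replace $r_{\pm\mu}$ by $r_0$. This changes the integrand by at most $CX/\Omega_*$, and what is left is at most $CX$ because $\|\int R_\mu d\mu\|\le\pi$. Thus $|{\cal R}|\lesssim X$.

\medskip
\emph{The fourth step} is to recognize the $L_j$ as the adiabatic terms. This is an algebraic identity, so we may use formal power series in a parameter $\theta$ that counts time derivatives. The sum $\sum_j\theta^jS_\mu(-KS_\mu)^j$ is the unique formal inverse of ${\cal D}_\theta-i\mu$, where ${\cal D}_\theta=\Omega\sigma_3+\theta K$.

The WKB solution of $i\theta\dot Z=(\Omega\sigma_3+i\theta b\sigma_1)Z$ has the form $z\exp(-i\int\tilde\Omega\,dt/\theta)$. Here $z$ and the real frequency $\tilde\Omega=\Omega+O(\theta)$ are formal series, and $|z_1|^2-|z_2|^2=1$. Change components from $v$ to $y=(v^Tz,\,v^T\sigma_1\bar z)^T$. This preserves $[\cdot,\cdot]$ and turns ${\cal D}_\theta$ into the diagonal operator $\tilde\Omega\sigma_3+i\theta\,d/dt$.

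The formal inverse in these components starts with $(\pm\Omega-i\mu)^{-1}$, whose $\mu$ integral is $\pm\pi$. Every higher term depends on $\mu$ only through powers $(\pm\Omega-i\mu)^{-l}$ with $l\ge2$, and these integrate to zero. Hence
\begin{equation}
\sum_j\theta^jL_j=\tfrac12\int(|y_1|^2+|y_2|^2)\,dt=\int|v^Tz|^2dt .
\end{equation}
Summed over the two functions (\ref{v}), the last expression is by definition $\sum_j\theta^j\int\gamma^2n^{(j)}dt$. We have shown that, for every $k$ and with no condition on the size of $H$ or its derivatives,
\begin{equation}
\Big|J_k-\sum_{j<2q}\int\gamma^2n^{(j)}dt\Big|\lesssim\int\frac{\Gamma_q^2}{a^3\Omega^{2q-1}}\,dt .
\label{mode}
\end{equation}

\medskip
\emph{The last step} is to sum over modes in (\ref{abs}). For $\Omega_*\le M$ we use (\ref{mode}) with $q=1$. The term $\int\gamma^2n^{(2)}dt$ obeys the same bound, once its $\dot H$ is integrated by parts. Since $\int d^3k/(a^3\Omega)\lesssim M^2$ over this range, the error is at most $CM^2E_1$. For $\Omega_*>M$ we use $q=3$. Since $\int d^3k/(a^3\Omega^5)\lesssim M^{-2}$ over that range, the error is at most $CE_3/M^2$.

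Three terms remain: ${\cal P}$, the term $wn^{(4)}$ of the first range, and the term $(1-w)n^{(4)}$ of the second. The last two vanish unless $e^{-2}M\le\Omega\le e^2M$. After the $k$ integral, the three terms therefore combine into the monomials (\ref{mono}) with coefficients $f(t)$ that obey $|f|\lesssim1+c$ and $|\dot f|\lesssim H$. Integration by parts gives
\begin{equation}
\int f\gamma^2\dddot H\,dt=-\int\frac{d(f\gamma^2)}{dt}\ddot H\,dt,\qquad
\int f\gamma^2\dot H^2dt=-\int H\frac{d(f\gamma^2\dot H)}{dt}\,dt .
\end{equation}
These two integrands, and those of the other three monomials, are at most $C(1+c)\Gamma_1\Gamma_3$. Finally, $2\int\Gamma_1\Gamma_3\,dt\le M^2E_1+E_3/M^2$.

To lift the restriction on the support of $\gamma$, choose a smooth $\chi_0$ supported in $[-1,1]$ with $\sum_{l\in\mathbb Z}\chi_0(x-l)^2=1$, and set $\gamma_l=\gamma\,\chi_0(\ln a-l)$. Since $a$ is nondecreasing, each $\gamma_l$ is of the kind just treated. We have $\sum_l\gamma_l^2=\gamma^2$, at most two $\gamma_l$ are nonzero at any time, and $\Gamma_q[\gamma_l]\lesssim\Gamma_q[\gamma]$ by the Leibniz rule.

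Adding the bounds for the $\gamma_l$, we conclude that for every Hadamard state, every $m\ge0$, every $M>0$ and every $\gamma$,
\begin{equation}
\boxed{\ \int\gamma^2\langle T_{NN}\rangle_\omega\,dt\ \ge\ -C(1+c)\left(M^2E_1+\frac{E_3}{M^2}\right).\ }
\label{qei}
\end{equation}
The right side has no term of the form $M^4\int\gamma^2dt$. Every term contains $H$ or a time derivative, which is what makes the bound useful over long times.

\section{Extent and duration of the upheaval}
\label{secup}

We now include backreaction. Let the matter consist of a cosmological constant, any number of the above scalars, and any classical matter that obeys the NEC. Photons may be added too, since we show in Sec.~\ref{secfield} that they obey (\ref{qei}). Define
\begin{equation}
{\cal N}=\sum_{\rm fields}(1+c),\qquad \eps={\cal N}GM^2 .
\end{equation}
The null component of the semiclassical Einstein equation is $\dot H=-4\pi G\langle T_{NN}^{\rm total}\rangle$. Together with (\ref{qei}), it gives a constraint on the geometry alone:
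\begin{equation}
\int\gamma^2\dot H\,dt\le C\eps\left(E_1+M^{-4}E_3\right).
\label{geo}
\end{equation}

Take times $t_0<t_1$ and a duration $\tau\ge1/M$, and normalize $a(t_0)=1$. Suppose that $H\le H_0$ during $[t_0-\tau,t_0]$, where $H_0\tau\le1$. This interval is the sea. For $0<s\le1$, define the Hubble rate averaged over about $1/s$ e-folds,
\begin{equation}
\bar H_s=s\int_{t_0}^{t_1}H^2a^{-s}dt=s\int H\,a^{-s}\,d\ln a .
\end{equation}
We choose $M$ large enough that
\begin{equation}
\int_{t_0-\tau}^{t_1+\tau}\big(H^6+|\dot H|^3+\ddot H^2\big)a^{-s}dt\le M^4\int_{t_0}^{t_1}H^2a^{-s}dt .
\label{slow}
\end{equation}
Thus $M$ is an average frequency of the geometry, and $\eps\ll1$ says that this frequency is sub-Planckian.

In (\ref{geo}) we use $\gamma=\chi\,a^{-s/2}$. Here $\chi$ rises monotonically from $0$ to $1$ during $[t_0-\tau,t_0]$, equals $1$ until $t_1$, and falls monotonically to $0$ at $t_1+\tau$, with $|d^j\chi/dt^j|\lesssim\tau^{-j}$ for $j\le3$. Integrating by parts,
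\begin{equation}
\int\gamma^2\dot H\,dt=s\int\gamma^2H^2dt-\int\frac{d\chi^2}{dt}\,a^{-s}H\,dt
\ge s\int\gamma^2H^2dt-e^{sH_0\tau}H_0 .
\label{lhs}
\end{equation}
The falling part of $\chi$ has been dropped because $H\ge0$ gives it a favorable sign.

On the support of $\gamma$ we have $a^{-s}\le e$, so $E_1\lesssim\int\gamma^2H^2dt+1/\tau$. Each term of $\Gamma_3$ is at most $Ca^{-s/2}$ times a product of order three built from $H$, $\dot H$, $\ddot H$ and, where $\chi$ varies, $1/\tau$. So $E_3$ is bounded by a constant times the sum of $\tau^{-5}$ and the left side of (\ref{slow}). Since $M\tau\ge1$, it follows that $M^{-4}E_3\lesssim\int\gamma^2H^2dt+1/\tau$ as well. Inserting these estimates and (\ref{lhs}) in (\ref{geo}), we obtain, for $s>C\eps$,
\begin{equation}
\boxed{\ \left(1-\frac{C\eps}{s}\right)\bar H_s\ \le\ e^{sH_0\tau}H_0+\frac{C\eps}{\tau}.\ }
\label{main}
\end{equation}
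For example, $\tau=1/H_0$ and $s=\sqrt\eps$ give $\bar H_s\le(1+C\sqrt\eps)H_0$ for small $\eps$. The leading coefficient cannot be improved, since de Sitter space has $\bar H_s\to H_0$ as $t_1\to\infty$.

Now consider the history proposed in Refs.~\cite{DV09,DV05}. The Hubble rate equals $H_\Lambda$ until $t_0$ and then rises to $H_f$ in a time $T\le1/H_f$. We take the transition to be smooth on its own time scale, so that $|d^jH/dt^j|\lesssim H_f/T^j$ for $j\le2$, and sudden enough that the scale factor at its end is $a_f\le2$. Radiation domination follows, with $H=H_f(a_f/a)^2$.

Choose $s=1$, $H_0=H_\Lambda$ and $\tau=1/H_f$, and let $t_1$ be one e-fold into the radiation era. Then
\begin{equation}
\bar H_1\ge\frac{1-e^{-3}}{3a_f}H_f>0.15\,H_f .
\end{equation}
The left side of (\ref{slow}) is at most $CH_f^2/T^3$, so we may take $M=C(H_f/T^3)^{1/4}$, which exceeds $H_f$. If $H_f\ge10H_\Lambda$, the right side of (\ref{main}) is at most $(0.111+C\eps)H_f$. This is a contradiction unless $\eps$ exceeds a fixed numerical constant. Writing $t_P=\sqrt{{\cal N}G}$, we conclude that
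\begin{equation}
\text{either}\quad H_f<10H_\Lambda\qquad\text{or}\quad T\lesssim t_P\,(H_ft_P)^{1/3}.
\label{either}
\end{equation}
Since $H_f\le1/T$, the second alternative implies $T\lesssim t_P$. The first is far too little for an island: nucleosynthesis needs $H_f$ of at least about $1\,{\rm s}^{-1}$, while $H_\Lambda\approx2\times10^{-18}\,{\rm s}^{-1}$.

The spatial extent of the upheaval hardly enters. The causal diamond that we used has a radius of only a few $H_f^{-1}$. So (\ref{either}) applies to the superhorizon patches of Ref.~\cite{DV09}, and also to much smaller ones, whatever happens at their edges.

\section{Likelihood -- means and fluctuations}

Island cosmology lets the geometry respond to the realized value of the energy-momentum tensor, and not to its mean. It might therefore seem that a rare fluctuation could evade (\ref{main}). It cannot, for a reason pointed out by Fewster, Ford and Roman \cite{FFR}: a lower bound that holds in every state also bounds the possible outcomes of a measurement.

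Quantize the fields on the geometry that the upheaval is supposed to produce. Take a smooth spatial weight $F\ge0$ with $\int F\,d^3x=1$, supported on worldlines whose diamonds lie in the FRW region, and define
\begin{equation}
\hat O=\int d^3x\,F({\bf x})\int dt\,\gamma(t)^2\sum_{\rm fields}\hat T_{NN} .
\end{equation}
This is the smeared NEC operator of Ref.~\cite{DV09}, with smearing function $F\gamma^2/a^3$. Applying (\ref{qei}) on each worldline gives $\langle\hat O\rangle\ge-Q$, where $Q=C{\cal N}(M^2E_1+E_3/M^2)$.

In the Fock space of a Hadamard vacuum, the Hadamard vectors form a dense domain on which this inequality holds. We define the observable $\hat O$ by the Friedrichs extension, which preserves the lower bound. Its spectrum then lies in $[-Q,\infty)$.

For the fluctuation to source the geometry, $\hat O$ must take a value no larger than $-\int\gamma^2\dot H\,dt/4\pi G$, since the classical matter contributes nonnegatively. But Sec.~\ref{secup} used nothing about the matter except $\int\gamma^2\dot H\,dt\le4\pi GQ$ for one function $\gamma$. A history that obeys the hypotheses of (\ref{main}) but violates its conclusion therefore has $\int\gamma^2\dot H\,dt>4\pi GQ$, and needs a value of $\hat O$ below $-Q$. Hence, in any state,
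\begin{equation}
{\rm Prob}\left(\hat O\le-\frac1{4\pi G}\int\gamma^2\dot H\,dt\right)=0 .
\end{equation}
The continuity argument fails because the distribution has a lower endpoint. Since the probability is exactly zero, an eternal sea does not make up for it.

\section{The NEC violating field}
\label{secfield}

So far the field has been a scalar. Reference \cite{DV09} also asks whether the photon could drive an upheaval, perhaps through its conformal anomaly.

For the electromagnetic field, $T_{NN}$ is the sum of the squares of the two transverse components of $N^\mu F_{\mu\nu}$. The argument that leads to (\ref{fr}) applies to any such sum of squares \cite{F00,FP}. Take the conformal vacuum as the reference state. Each mode then contributes a constant multiple of
\begin{equation}
\psi=\gamma\sqrt{p/a^3}\,\exp\Big(-i\int p\,dt\Big).
\end{equation}
This is $\psi_v$ with $m=0$, $b=0$, $Z_2=0$ and $v=\gamma\sqrt{p/a^3}\,(1,1)^T$. All $n^{(j)}$ with $j>0$ vanish, and the vacuum value of $T_{NN}$, which is due to the anomaly, has the form ${\cal P}$ \cite{BD}. The proof of Sec.~\ref{secqei} goes through unchanged, so the photon obeys (\ref{qei}).

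The anomaly does allow an NEC violation with positive energy density. Apart from the curvature-squared term, the conformal vacuum has $\rho=31H^4/480\pi^2$ \cite{BD}, and conservation gives $\langle T_{NN}\rangle=-31H^2\dot H/360\pi^2$. But this supplies only a fraction of order $GH^2$ of the violation needed to sustain that same $\dot H$.

For massless fields we can also dispense with the assumption that the island is preceded by a sea. Suppose that the quantum fields are photons and massless scalars, and that the classical matter obeys the strong energy condition. With $H_\Lambda^2=\Lambda/3$, Einstein's equation gives
\begin{equation}
\dot H+H^2-H_\Lambda^2=-\frac{8\pi G}{3}\big\langle T_{tt}+\tfrac12T^\mu{}_\mu\big\rangle .
\end{equation}
The bracket is $\dot\phi^2$ for a scalar and $({\bf E}^2+{\bf B}^2)/2$ for the photon, up to terms of the form ${\cal P}$. These are again sums of squares. Repeating Sec.~\ref{secqei}, with only $\psi_1$ for the scalar, we get
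\begin{equation}
\int\gamma^2(\dot H+H^2-H_\Lambda^2)\,dt\le C\eps\,(E_1+M^{-4}E_3).
\label{sec}
\end{equation}

Consider an eternal FRW history that has no time scale shorter than $1/M$, in the sense that
\begin{equation}
0<H\le M,\qquad|\dot H|\le MH,\qquad|\ddot H|\le M^2H ,
\label{point}
\end{equation}
with $M\ge H_\Lambda$. Let $\gamma$ equal $1$ on any interval of length $1/H_\Lambda$ and fall to zero over the same time on each side. Then $E_1+M^{-4}E_3\lesssim\int\gamma^2H^2dt+H_\Lambda$. Also $\int\gamma^2\dot H\,dt=-2\int\gamma\dot\gamma H\,dt\ge-\frac12\int\gamma^2H^2dt-2\int\dot\gamma^2dt$. For small $\eps$, Eq.~(\ref{sec}) then yields
\begin{equation}
\int_t^{t+1/H_\Lambda}H^2\,dt'\lesssim H_\Lambda\qquad\text{for all }t .
\end{equation}
A radiation era that starts at $H_f\gg H_\Lambda$ would contribute about $H_f/2$ to the left side. So such a history contains no island at any time, however gradually it is approached.

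\section{The smeared null energy condition}

The smeared null energy condition \cite{FK} is the conjecture that, along an achronal null geodesic with affine parameter $\lambda$ and tangent $\ell^\mu$,
\begin{equation}
\int g^2\langle T_{\mu\nu}\rangle\ell^\mu\ell^\nu d\lambda\ge-\frac{4B}{G}\int\Big(\frac{dg}{d\lambda}\Big)^2d\lambda
\label{snecdef}
\end{equation}
for all smooth compactly supported $g$, with $B$ a constant. We now prove it for the total source of any flat FRW solution with the matter of Sec.~\ref{secup}, provided that $\eps$ is small and (\ref{point}) holds on the support of $g$ and for a time $1/M$ on either side.

We first remove the higher derivatives of $\gamma$ from (\ref{geo}). Let $\gamma_\tau$ be the convolution of $\gamma$ with an even, nonnegative, normalized bump function of half-width $\tau=\kappa/M$, where $\kappa\le1$. In the $L^2$ norm,
\[
\|\gamma-\gamma_\tau\|\le\tau\|\dot\gamma\|,\qquad
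\|d^j\gamma_\tau/dt^j\|\lesssim\tau^{1-j}\|\dot\gamma\|\quad(j=1,2,3).
\]
Also $\|H\gamma_\tau\|\le e\|H\gamma\|$, because $\ln H$ changes by at most $1$ in a time $\tau$. With (\ref{point}), these give $E_1[\gamma_\tau]\lesssim E_1[\gamma]$ and $E_3[\gamma_\tau]\lesssim M^4\kappa^{-4}E_1[\gamma]$. So (\ref{geo}) implies
\begin{equation}
\int\gamma_\tau^2\dot H\,dt\lesssim\eps\,\kappa^{-4}E_1[\gamma].
\end{equation}

The error made in smoothing is
\begin{equation}
\int\dot H(\gamma^2-\gamma_\tau^2)\,dt=\int\dot H(\gamma-\gamma_\tau)^2dt
+2\int\dot H\gamma_\tau(\gamma-\gamma_\tau)\,dt .
\end{equation}
The first term is at most $\kappa^2\|\dot\gamma\|^2$. For the second, note that the Fourier transform of the bump function differs from $1$ by at most $\tau^2\alpha^2/2$ at frequency $\alpha$. Parseval's theorem then bounds this term by
\[
\tau^2\Big\|\frac{d(\dot H\gamma_\tau)}{dt}\Big\|\,\|\dot\gamma\|
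\le\kappa^2\big(\|H\gamma_\tau\|+\|\dot\gamma\|\big)\|\dot\gamma\|\lesssim\kappa^2E_1[\gamma].
\]
Choosing $\kappa=\eps^{1/6}$, we obtain for every $\gamma$
\begin{equation}
\int\gamma^2\dot H\,dt\le\delta\int\big(\dot\gamma^2+\tfrac14H^2\gamma^2\big)dt,\qquad\delta=C\eps^{1/3}.
\label{hardy}
\end{equation}

Along a null geodesic we may take $d\lambda=a\,dt$, and Einstein's equation gives $\langle T_{\mu\nu}\rangle\ell^\mu\ell^\nu=-\dot H/4\pi Ga^2$. Set $g=a^{1/2}\gamma$. The left side of (\ref{snecdef}) is then $-\int\gamma^2\dot H\,dt/4\pi G$. For $\delta<2$, Eq.~(\ref{hardy}) shows that
\begin{equation}
\int\Big(\frac{dg}{d\lambda}\Big)^2d\lambda
=\int\big(\dot\gamma^2+\tfrac14H^2\gamma^2-\tfrac12\dot H\gamma^2\big)dt
\ge\Big(1-\frac\delta2\Big)\int\big(\dot\gamma^2+\tfrac14H^2\gamma^2\big)dt .
\end{equation}
Using (\ref{hardy}) once more, we conclude that (\ref{snecdef}) holds, for smearing lengths of any size, with
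\begin{equation}
\boxed{\ B=\frac{\delta}{8\pi(2-\delta)}\lesssim({\cal N}GM^2)^{1/3}.\ }
\label{snec}
\end{equation}
For small enough $\eps$ this is stronger than the value $B=1/32\pi$ found in Ref.~\cite{LL} and used as a benchmark in Ref.~\cite{MHQG}. It confirms, in this setting, the expectation of Ref.~\cite{FKK} that $B\ll1$ when semiclassical gravity is under control. We do not know whether the exponent $1/3$ is optimal.

\section{A critical review of the bounds}

It is worth collecting the assumptions on which these results rest.

The first is that the fields are free, and the scalars minimally coupled. Other matter is allowed only as a classical source that obeys the NEC. We have not treated self-interactions, quantized fermions or nonminimal coupling.

The second is that the geometry is a classical, expanding, flat FRW region inside a causal diamond. This is how Refs.~\cite{DV09,DV05} model the backreaction. The state and the exterior are unrestricted, but a transition that is strongly inhomogeneous on the scale $H_f^{-1}$ is not covered. Neither are processes with no classical geometry, such as upward tunneling \cite{LW} or recurrences of the whole horizon volume \cite{DKS}.

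The third is that $\eps$ is small. The inequality (\ref{qei}) does not need this, but its cosmological consequences do. Some such assumption is to be expected, since the semiclassical equation has runaway solutions on the Planck time scale \cite{FW}. The limit $T\to0$ taken in Ref.~\cite{DV09} falls under the second alternative in (\ref{either}). Our result is that this limit cannot be regarded as an idealization of a fast but sub-Planckian process. We have not evaluated the constants $C$, so the threshold for $T$ is known only up to a numerical factor.

Finally, Eq.~(\ref{main}) requires $s>C\eps$. With massive fields it therefore does not exclude a drift of $H$ over $1/\eps$ or more e-folds. Section \ref{secfield} excludes such a drift for massless fields only.

\section{Conclusions}

We have derived an explicit lower bound on the smeared null energy of free scalars and photons in an arbitrary expanding flat FRW region. Because the bound does not require the curvature to be small, it can be applied to the geometry that a fluctuation is itself supposed to create.

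Quantum fields in the de Sitter sea do violate the NEC, but these fields cannot do so strongly enough to make an island in a sudden, sub-Planckian upheaval. The same bound proves the smeared null energy condition for slowly varying flat cosmologies with this matter content. A viable island cosmology would have to give up one of the assumptions above, for example by invoking interacting fields or quantum gravity.

\begin{thebibliography}{99}
\bibitem{DV09} S. Dutta and T. Vachaspati, \emph{Island Cosmology}, arXiv:0904.4554.
\bibitem{DV05} S. Dutta and T. Vachaspati, \emph{Islands in the $\Lambda$-sea: An alternative cosmological model}, arXiv:astro-ph/0501396.
\bibitem{FK} B. Freivogel and D. Krommydas, \emph{The Smeared Null Energy Condition}, JHEP 12 (2018) 067, arXiv:1807.03808.
\bibitem{Ford} L. H. Ford, Proc. Roy. Soc. Lond. A 364, 227 (1978).
\bibitem{F00} C. J. Fewster, \emph{A general worldline quantum inequality}, Class. Quant. Grav. 17, 1897 (2000).
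\bibitem{FR} C. J. Fewster and T. A. Roman, \emph{Null energy conditions in quantum field theory}, arXiv:gr-qc/0209036.
\bibitem{FS} C. J. Fewster and C. J. Smith, \emph{Absolute quantum energy inequalities in curved spacetime}, arXiv:gr-qc/0702056.
\bibitem{KO} E.-A. Kontou and K. D. Olum, arXiv:1410.0665 and arXiv:1507.00297.
\bibitem{FKon} C. J. Fewster and E.-A. Kontou, \emph{A semiclassical singularity theorem}, arXiv:2108.12668.
\bibitem{GMOV} J. Garriga, V. F. Mukhanov, K. D. Olum and A. Vilenkin, \emph{Eternal inflation, black holes, and the future of civilizations}, arXiv:astro-ph/9909143.
\bibitem{Wall} A. C. Wall, \emph{The Generalized Second Law implies a Quantum Singularity Theorem}, arXiv:1010.5513.
\bibitem{FW} \'E. \'E. Flanagan and R. M. Wald, \emph{Does backreaction enforce the averaged null energy condition in semiclassical gravity?}, arXiv:gr-qc/9602052.
\bibitem{LL} S. Leichenauer and A. Levine, \emph{Upper and Lower Bounds on the Integrated Null Energy in Gravity}, arXiv:1808.09970.
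\bibitem{FF} J. R. Fliss and B. Freivogel, \emph{Semi-local Bounds on Null Energy in QFT}, arXiv:2108.06068.
\bibitem{FKK} B. Freivogel, E.-A. Kontou and D. Krommydas, \emph{The Return of the Singularities}, arXiv:2012.11569.
\bibitem{MHQG} E. Moghtaderi, B. R. Hull, J. Quintin and G. Geshnizjani, \emph{How Much NEC Breaking Can the Universe Endure?}, arXiv:2503.19955.
\bibitem{Nenciu} G. Nenciu, \emph{Linear adiabatic theory. Exponential estimates}, Commun. Math. Phys. 152, 479 (1993).
\bibitem{FNW} S. A. Fulling, F. J. Narcowich and R. M. Wald, Ann. Phys. 136, 243 (1981).
\bibitem{PF} L. Parker and S. A. Fulling, Phys. Rev. D 9, 341 (1974).
\bibitem{BD} N. D. Birrell and P. C. W. Davies, \emph{Quantum Fields in Curved Space} (Cambridge University Press, 1982), Chap.~6.
\bibitem{dRNS} A. del R\'{\i}o and J. Navarro-Salas, \emph{Equivalence of Adiabatic and DeWitt-Schwinger renormalization schemes}, arXiv:1412.7570.
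\bibitem{FFR} C. J. Fewster, L. H. Ford and T. A. Roman, Phys. Rev. D 81, 121901 (2010).
\bibitem{FP} C. J. Fewster and M. J. Pfenning, J. Math. Phys. 44, 4480 (2003).
\bibitem{LW} K. Lee and E. J. Weinberg, Phys. Rev. D 36, 1088 (1987).
\bibitem{DKS} L. Dyson, M. Kleban and L. Susskind, JHEP 10 (2002) 011.
\end{thebibliography}

\end{document}
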